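\documentclass[reqno]{amsart}
\usepackage[round,comma]{natbib}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate,geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ccF}{\mathscr{F}}
\newcommand{\ccO}{\mathscr{O}}
\newcommand{\ccP}{\mathscr{P}}
\newcommand{\Ind}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Non-linear affine processes and coupling]{The Kolmogorov equation for
non-linear affine processes by coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fadina, Neufeld and Schmidt showed that the upper expectation of a Lipschitz
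payoff of a one-dimensional affine process with uncertain parameters is a
viscosity solution of a non-linear Kolmogorov equation. We give a short proof
of this theorem which needs no measurable selection, compactness argument or
comparison principle. It rests on one observation: the starting point of a
model can be moved by running a diffusion with extremal drift until it meets
that model, and following the model from then on. This coupling gives the
Lipschitz continuity of the value function and both inequalities of the dynamic
programming principle. The volatility does not enter the estimate, so the
Vasi\v cek and Cox--Ingersoll--Ross cases are treated at once.
\end{abstract}

\section{Introduction}

The parameters of an interest rate model are estimated from data and are known
only up to an error. One may therefore admit every model whose drift and
variance stay within given bounds, and price a claim by its largest expectation.
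If the bounds come from affine functions of the state, this leads to the
\emph{non-linear affine processes} of \citet{FNS}. They include robust versions
of the Vasi\v cek and the Cox--Ingersoll--Ross (CIR) model. The main result of
that paper, Theorem~4.1,\footnote{Statement numbers refer to the arXiv
version.} says that the upper price of a Lipschitz claim is a viscosity solution
of a non-linear Kolmogorov equation.

Once the value function is known to be continuous and to satisfy a dynamic
programming principle, the equation follows from It\^o's formula. The work lies
in these two properties. \citet{FNS} obtain dynamic programming from the
measurability of semimartingale characteristics \citep{NN14}, results on
conditioning and pasting of laws \citep{NN17}, and the selection theory of
\citet{ET}. They obtain continuity by translating paths, a step which fails for
state-dependent bounds (Remark~\ref{rem:constant}). \citet{LSS} follow the same
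route for a larger class of models, and \citet{BBO}, who allow jumps, assume
continuity. \citet{CN23,CN24} treat general coefficients. They also use
measurable selection, and they prove continuity through the weak compactness and
hemicontinuity of the sets of laws if the volatility is locally Lipschitz, or
through Markov selections if it is non-degenerate. The CIR volatility is neither
at the origin. \citet{PCP} develop a general theory for upper semicontinuous
value functions, in which continuity follows from a comparison principle.

It is classical that selection theorems can be replaced by finite partitions
when the payoff of a fixed control depends continuously on the starting point;
see \citet{Krylov}, \citet{FS}, and the covering argument of \citet{BT}. For
Lipschitz coefficients one gets this dependence by solving the controlled
equation again with the same control and noise. Here only laws are given, and
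the volatility is a square root.

We keep the finite partitions and move the starting point in another way. Given
any model $X$ and a new starting point, we start a diffusion there, with the
smallest permitted drift if it is above $X$ and the largest if it is below. When
it meets $X$, we switch to $X$. Until then the distance between the two
processes is their difference, up to a fixed sign. Its expectation therefore
involves only the drifts, and Gronwall's inequality bounds it. As the starting
point may be random, the same lemma takes the place of conditioning and pasting.
Besides basic stochastic calculus, we use only the existence of solutions of a
scalar stochastic differential equation without uncertainty, which is needed
already to know that there is a model.

Joining two processes when they meet is an idea of \citet{Doeblin}.
\citet{Hobson} applied it to option prices in one-dimensional diffusion models.
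The closest precedent for our estimate is in \citet{Lowther}, who derives
Lipschitz bounds in this way for one-dimensional Markov processes, with a
one-sided Lipschitz condition on the drift and none on the volatility. Couplings
have also been used to bound the gradients of value functions, for example by
\citet{Conforti}. What we add is the choice of the extremal drift, which allows
$X$ to be any model, Markovian or not, and the use of the resulting lemma for
dynamic programming.

Section~\ref{sec:setup} describes the processes and their elementary properties.
Section~\ref{sec:DPP} contains the coupling, the dynamic programming principle
and the continuity of the value function. The theorem is stated and proved in
Section~\ref{sec:PDE}, and Section~\ref{sec:conclusion} closes with comments on
the scope of the method.

\section{Setup}\label{sec:setup}

Fix $T>0$ and a compact box
\[
\Theta=[\underline b^0,\bar b^0]\times[\underline b^1,\bar b^1]\times
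[\underline a^0,\bar a^0]\times[\underline a^1,\bar a^1]
\subset\R^2\times\R_{\ge0}^2 .
\]
For $\theta=(b^0,b^1,a^0,a^1)\in\Theta$ and $x\in\R$ put $b^\theta(x)=b^0+b^1x$
and $a^\theta(x)=a^0+a^1x^+$. As $\theta$ runs through $\Theta$, the pair
$(b^\theta(x),a^\theta(x))$ fills a rectangle
\[
b^*(x)\times a^*(x)=[\underline b(x),\bar b(x)]\times[\underline a(x),\bar a(x)].
\]
Let $K$ be the largest absolute value of a coordinate of a point of $\Theta$.
The functions $b^\theta,a^\theta$ and their envelopes
$\underline b,\bar b,\underline a,\bar a$ are $K$-Lipschitz and bounded in
absolute value by $K(1+|x|)$.

We use the following classical fact; see \citet{YW} or
\citet[Chapter~IV, \S\S1--3]{IW}. Let $b\colon\R\to\R$ and
$a\colon\R\to\R_{\ge0}$ be Lipschitz. On any filtered probability space with a
Brownian motion $W$, and for any $\ccF_t$-measurable $\eta$, the equation
\begin{equation}\label{eq:SDE}
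dZ_s=b(Z_s)\,ds+\sqrt{a(Z_s)}\,dW_s,\qquad Z_t=\eta,
\end{equation}
has a continuous adapted solution on $[t,T]$. Filtrations other than canonical
ones are tacitly augmented.

\subsection{Non-linear affine processes}

\citet{FNS} work with the set $\cA(t,x,\Theta)$ of laws $P$ on $C([0,T])$ with
the following properties. The canonical process $X$ is a semimartingale in its
own filtration, its drift and quadratic variation have densities $\beta$ and
$\alpha$ with respect to time, $P(X_t=x)=1$, and
$(\beta_s,\alpha_s)\in b^*(X_s)\times a^*(X_s)$ for $P\otimes ds$-almost all
$(\omega,s)$ with $s>t$. For coupling it is convenient to allow arbitrary
probability spaces and random starting points.

\begin{definition}
A continuous adapted process $X$ on a filtered probability space is
\emph{admissible} on $[t,T]$ if $X_t\in L^2$ and
\[
X_s=X_t+\int_t^s\beta_r\,dr+M_s,\qquad
\langle M\rangle_s=\int_t^s\alpha_r\,dr,\qquad s\in[t,T],
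\]
where $M$ is a continuous local martingale and $\beta,\alpha$ are predictable
with $(\beta,\alpha)\in b^*(X)\times a^*(X)$ almost everywhere. We write
$X\in\cS(t,x)$ if in addition $X_t=x$.
\end{definition}

Solving \eqref{eq:SDE} with $(b,a)=(b^\theta,a^\theta)$ shows that $\cS(t,x)$ is
not empty.

\begin{lemma}\label{lem:moment}
There is a constant $C=C(K,T)$ such that, for every $X$ admissible on $[t,T]$,
\[
E\big[(X_s-X_t)^2\big]\le C\,\big(1+E[X_t^2]\big)\,(s-t),\qquad s\in[t,T].
\]
In particular, $\beta$ and $\alpha$ are $P\otimes ds$-integrable and $M$ is a
square-integrable martingale.
\end{lemma}

\begin{proof}
By It\^o's formula, the drift of $(X-X_t)^2$ is $2(X-X_t)\beta+\alpha$, which is
at most $C(1+X_t^2+(X-X_t)^2)$. Stop when $|X-X_t|$ reaches $n$, take
expectations and apply Gronwall's inequality. Then let $n\to\infty$, using
Fatou's lemma.
\end{proof}

The following operations preserve admissibility. In each case the new drift and
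martingale part are read off from the old ones.
\begin{enumerate}[(a)]
\item \emph{Enlarging} the space, by which we mean taking its product with
another filtered probability space.
\item \emph{Restricting} to $[s,T]$, and \emph{conditioning} the restriction on
an event in $\ccF_s$ of positive probability.
\item \emph{Choosing} among finitely many admissible processes on $[s,T]$
according to an $\ccF_s$-measurable partition.
\item \emph{Switching} from one admissible process to another at a stopping time
$\tau\le T$, provided they agree at time $\tau$ on $\{\tau<T\}$.
\end{enumerate}

The larger filtrations produce no new laws. This is the usual innovation
argument of filtering theory.

\begin{lemma}\label{lem:laws}
The laws of the processes in $\cS(t,x)$ are exactly the restrictions to $[t,T]$
of the laws in $\cA(t,x,\Theta)$.
\end{lemma}

\begin{proof}
Under $P\in\cA(t,x,\Theta)$ the canonical process, restricted to $[t,T]$, is in
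$\cS(t,x)$. Conversely, take $X\in\cS(t,x)$ and extend it by $X=x$ and
$\beta=\alpha=0$ on $[0,t]$. Let $\ccP$ be the predictable $\sigma$-field of the
filtration generated by $X$, and let $\hat\beta$ be the conditional expectation
of $\beta$ given $\ccP$ under the finite measure $P\otimes ds$. Since
$\underline b(X)$ and $\bar b(X)$ are $\ccP$-measurable, $\hat\beta\in b^*(X)$
almost everywhere on $(t,T]$. For $r<s$ and $A\in\sigma(X_u:u\le r)$ we have
$A\times(r,s]\in\ccP$, so
\[
E\big[\Ind_A(X_s-X_r)\big]=E\Big[\Ind_A\int_r^s\beta_u\,du\Big]
=E\Big[\Ind_A\int_r^s\hat\beta_u\,du\Big].
\]
Thus $X$ is a semimartingale with drift $\hat\beta$ in its own filtration. Its
quadratic variation does not depend on the filtration. Hence the law of $X$ is
in $\cA(t,x,\Theta)$.
\end{proof}

\citet{FNS} consider \emph{proper} families. This means that either
$\underline a^0>0$, in which case the state space $\ccO$ is $\R$, or
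\begin{equation}\label{eq:Feller}
\underline a^0=\bar a^0=0\quad\text{and}\quad
\underline b^0\ge\bar a^1/2>0,
\end{equation}
in which case $\ccO$ may also be a half-line. We assume less: \emph{either
$\ccO=\R$ and $\Theta$ is arbitrary, or $\ccO\in\{\R_{\ge0},\R_{>0}\}$ and
\eqref{eq:Feller} holds.} Condition \eqref{eq:Feller} serves only to keep the
process in $\ccO$, which we check with the standard logarithmic test.

\begin{proposition}\label{prop:state}
If $x\in\ccO$ and $X\in\cS(t,x)$, then almost surely $X_s\in\ccO$ for all
$s\in[t,T]$.
\end{proposition}

\begin{proof}
We may assume \eqref{eq:Feller} and $x\ge0$. Take
$\delta\in[0,\underline b^0/K]$ with $x+\delta>0$, and put $U=X+\delta$. While
$U>0$, the drift of $\log U$ satisfies
\[
\frac{\beta}{U}-\frac{\alpha}{2U^2}\ge-K .
\]
Indeed, if $X\le0$, then $\alpha=0$ and $\beta\ge\underline b^0-K\delta\ge0$. If
$X>0$, then $\alpha\le2\underline b^0U$ and $\beta\ge\underline b^0-KU$. Let
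$\tau$ be the first time that $U$ hits a level $\varepsilon\in(0,x+\delta)$.
It\^o's formula and Lemma~\ref{lem:moment} give
\[
\log(x+\delta)-KT\le E[\log U_{\tau\wedge T}]
\le P(\tau\le T)\log\varepsilon+E|U_T| .
\]
Letting $\varepsilon\downarrow0$ shows that $U$ almost surely never hits $0$.
Now take $\delta=0$ if $x>0$, and let $\delta\downarrow0$ if $x=0$.
\end{proof}

\section{Dynamic programming}\label{sec:DPP}

Let $\psi\colon\ccO\to\R$ be Lipschitz with constant $L$, and extend it to $\R$
with the same constant. Define
\[
v(t,x)=\sup_{X\in\cS(t,x)}E[\psi(X_T)],\qquad (t,x)\in[0,T]\times\R .
\]
This is finite by Lemma~\ref{lem:moment}. By Lemma~\ref{lem:laws} it equals
$\sup_{P\in\cA(t,x,\Theta)}E^P[\psi(X_T)]$, and by Proposition~\ref{prop:state}
its values for $x\in\ccO$ do not depend on the extension of $\psi$. All results
of this section follow from the next lemma.

\begin{lemma}[Coupling]\label{lem:coupling}
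Let $X$ be admissible on $[t,T]$ and let $\eta\in L^2(\ccF_t)$. On an enlarged
space there is a process $Y$, admissible on $[t,T]$, with $Y_t=\eta$ and
\[
E|Y_T-X_T|\le e^{K(T-t)}\,E|\eta-X_t| .
\]
\end{lemma}

\begin{proof}
Enlarge the space so that it carries a Brownian motion. Let $Z$ be the solution
of \eqref{eq:SDE} with $(b,a)=(\underline b,\underline a)$ on
$\{\eta\ge X_t\}$, and with $(b,a)=(\bar b,\underline a)$ on $\{\eta<X_t\}$. Let
$Y$ follow $Z$ up to the time
\[
\tau=\inf\{s\ge t:Z_s=X_s\}\wedge T
\]
and follow $X$ afterwards. By (a), (c) and (d), $Y$ is admissible.

The continuous process $Z-X$ keeps its sign up to $\tau$. Hence $D=|Y-X|$
satisfies
\[
D_s=\pm\,(Z_{s\wedge\tau}-X_{s\wedge\tau}),
\]
with the sign $+$ on $\{\eta\ge X_t\}$ and $-$ on $\{\eta<X_t\}$. Before $\tau$,
the drift of $D$ in these two cases is
\[
\underline b(Z)-\beta\le\underline b(Z)-\underline b(X)\le KD
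\qquad\text{and}\qquad
\beta-\bar b(Z)\le\bar b(X)-\bar b(Z)\le KD ,
\]
where $\beta$ is the drift of $X$. After $\tau$ it vanishes. The sign is
$\ccF_t$-measurable, so the martingale part of $D$ has mean zero by
Lemma~\ref{lem:moment}. Therefore $E[D_s]\le E[D_t]+K\int_t^sE[D_r]\,dr$, and
Gronwall's inequality gives the claim.
\end{proof}

Applying the lemma to every $X\in\cS(t,x)$ with $\eta=y$, and then exchanging
$x$ and $y$, we obtain
\begin{equation}\label{eq:Lip}
|v(t,x)-v(t,y)|\le Le^{K(T-t)}|x-y| .
\end{equation}
We write $\Lambda=Le^{KT}$ from now on.

\begin{proposition}\label{prop:DPP}
For $0\le t\le s\le T$ and $x\in\R$,
\[
v(t,x)=\sup_{X\in\cS(t,x)}E[v(s,X_s)] .
\]
\end{proposition}

\begin{proof}
Fix $X\in\cS(t,x)$ and $\varepsilon>0$. Choose an $\ccF_s$-measurable $\xi$ with
$E|\xi-X_s|\le\varepsilon$ which takes finitely many values $y_1,\dots,y_n$,
each with positive probability. By \eqref{eq:Lip}, $E[v(s,\xi)]$ and
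$E[v(s,X_s)]$ differ by at most $\Lambda\varepsilon$.

For the inequality ``$\le$'', apply Lemma~\ref{lem:coupling} to $X$ on $[s,T]$
with $\eta=\xi$. By (b), the resulting process $Y$ is in $\cS(s,y_i)$ when
conditioned on $\{\xi=y_i\}$. Hence
\[
E[\psi(X_T)]\le E[\psi(Y_T)]+\Lambda\varepsilon
\le E[v(s,\xi)]+\Lambda\varepsilon\le E[v(s,X_s)]+2\Lambda\varepsilon .
\]

For ``$\ge$'', pick $Y^i\in\cS(s,y_i)$ with
$E[\psi(Y^i_T)]\ge v(s,y_i)-\varepsilon$. Place $X,Y^1,\dots,Y^n$ on the product
of their spaces, the filtration of each $Y^i$ being constant up to time $s$. By
(a) and (c), $Y=\sum_i\Ind_{\{\xi=y_i\}}Y^i$ is admissible on $[s,T]$. It starts
at $\xi$, and $E[\psi(Y_T)]\ge E[v(s,\xi)]-\varepsilon$ by independence. Apply
Lemma~\ref{lem:coupling} to $Y$ with $\eta=X_s$, and call the result $Y'$. By
(d), following $X$ up to time $s$ and $Y'$ afterwards gives a process in
$\cS(t,x)$. Hence
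\[
v(t,x)\ge E[\psi(Y'_T)]\ge E[\psi(Y_T)]-\Lambda\varepsilon
\ge E[v(s,X_s)]-(2\Lambda+1)\varepsilon .
\]
In both displays, let $\varepsilon\downarrow0$ and take the supremum over $X$.
\end{proof}

\subsection{Continuity of the value function}

\begin{corollary}\label{cor:cont}
The function $v$ is continuous on $[0,T]\times\R$, and
$|v(t,x)|\le c\sqrt{1+x^2}$ for some constant $c$.
\end{corollary}

\begin{proof}
For $t\le s$, Proposition~\ref{prop:DPP}, \eqref{eq:Lip} and
Lemma~\ref{lem:moment} give
\[
|v(t,x)-v(s,x)|\le\Lambda\sup_{X\in\cS(t,x)}E|X_s-x|
\le\Lambda\sqrt{C(1+x^2)(s-t)} .
\]
Together with \eqref{eq:Lip} and $v(T,\cdot)=\psi$, this proves both claims.
\end{proof}

\begin{remark}\label{rem:constant}
Lemma~3.6 of \citet{FNS} asserts \eqref{eq:Lip} without the exponential factor.
Its proof translates the paths by $y-x$, which does not preserve
state-dependent bounds. The factor is needed: for $\Theta=\{(0,1,1,0)\}$ and
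$\psi(x)=x$ we have $v(t,x)=e^{T-t}x$, so that \eqref{eq:Lip} is an equality.
\end{remark}

\section{The Kolmogorov equation}\label{sec:PDE}

Put $G(x,p,q)=\max_{\theta\in\Theta}\{b^\theta(x)p+\frac12a^\theta(x)q\}$ and
consider the equation
\begin{equation}\label{eq:PDE}
-\partial_tv-G(x,\partial_xv,\partial_{xx}v)=0\quad\text{on }[0,T)\times\ccO,
\qquad v(T,\cdot)=\psi\quad\text{on }\ccO .
\end{equation}
Let $(t,x)\in[0,T)\times\ccO$, and let $\varphi$ be of class $C^{1,2}$ near
$(t,x)$ in $[0,T)\times\R$. We say that $\varphi$ \emph{touches $v$ from above}
at $(t,x)$ if $\varphi(t,x)=v(t,x)$ and $\varphi\ge v$ near $(t,x)$ in
$[0,T)\times\ccO$. Touching from below is defined with $\varphi\le v$. A
continuous function $v$ with $v(T,\cdot)=\psi$ is a \emph{viscosity solution} of
\eqref{eq:PDE} if
\[
\partial_t\varphi(t,x)+G\big(x,\partial_x\varphi(t,x),\partial_{xx}\varphi(t,x)\big)
\]
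is non-negative whenever $\varphi$ touches $v$ from above at $(t,x)$, and
non-positive whenever $\varphi$ touches $v$ from below there. \citet{FNS} test
only with functions in $C_b^{2,3}$ that touch globally, so a solution in the
present sense is also one in theirs.\footnote{If $\ccO=\R_{\ge0}$, a test
function given only on $[0,T)\times\ccO$ has the $C^{1,2}$ extension
$\varphi(s,-y)=6\varphi(s,y)-8\varphi(s,2y)+3\varphi(s,3y)$, $y>0$.} The larger
test class $C^{1,2}$ is also used by \citet{CN23}.

\begin{theorem}\label{thm:main}
Let $\ccO=\R$, or let $\ccO\in\{\R_{\ge0},\R_{>0}\}$ and assume
\eqref{eq:Feller}. For every Lipschitz function $\psi\colon\ccO\to\R$,
\[
v(t,x)=\sup_{P\in\cA(t,x,\Theta)}E^P[\psi(X_T)],\qquad(t,x)\in[0,T]\times\ccO,
\]
is a viscosity solution of \eqref{eq:PDE}.
\end{theorem}

\begin{proof}
The terminal condition is clear, and $v$ is continuous by
Corollary~\ref{cor:cont}. The rest is the standard argument of stochastic
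control. Let $\varphi$ touch $v$ from above or from below at $(t,x)$. Replace it
by $\chi\varphi\pm(1-\chi)\,c\sqrt{1+y^2}$, with $+$ in the first case and $-$
in the second. Here $y$ is the space variable and $\chi$ is a smooth
$[0,1]$-valued function with small support which equals $1$ near $(t,x)$. Then
$\varphi$ is $C^{1,2}$ on $[0,T]\times\R$ with bounded derivatives, and
$\varphi\ge v$, respectively $\varphi\le v$, on all of $[0,T]\times\ccO$. Put
\[
g^\theta=\partial_t\varphi+b^\theta\partial_x\varphi
+\tfrac12a^\theta\partial_{xx}\varphi,\qquad g=\max_{\theta\in\Theta}g^\theta .
\]
We must show that $g(t,x)\ge0$ in the first case and $g(t,x)\le0$ in the second.

Let $f$ be $g$ or one of the $g^\theta$. It is continuous and of linear growth,
so for each $\varepsilon>0$ there is $C_\varepsilon$ with
$|f(s,y)-f(t,x)|\le\varepsilon+C_\varepsilon(|s-t|+|y-x|)$ on $[0,T]\times\R$.
By Lemma~\ref{lem:moment},
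\begin{equation}\label{eq:mean}
\lim_{h\downarrow0}\frac1h\,E\Big[\int_t^{t+h}f(s,X_s)\,ds\Big]=f(t,x)
\quad\text{uniformly in }X\in\cS(t,x).
\end{equation}
Moreover, for $X\in\cS(t,x)$ and $0<h\le T-t$ we have $X_{t+h}\in\ccO$ by
Proposition~\ref{prop:state}. Since $\partial_x\varphi$ is bounded, It\^o's
formula and Lemma~\ref{lem:moment} give
\begin{equation}\label{eq:Ito}
E[\varphi(t+h,X_{t+h})]-v(t,x)
=E\Big[\int_t^{t+h}\big(\partial_t\varphi+\beta_s\partial_x\varphi
+\tfrac12\alpha_s\partial_{xx}\varphi\big)(s,X_s)\,ds\Big].
\end{equation}

Suppose that $\varphi\ge v$. By Proposition~\ref{prop:DPP}, the supremum over
$X$ of the left side of \eqref{eq:Ito} is non-negative. The integrand on the
right is at most $g(s,X_s)$, so \eqref{eq:mean} gives $g(t,x)\ge0$.

Suppose that $\varphi\le v$. By Proposition~\ref{prop:DPP}, the left side of
\eqref{eq:Ito} is non-positive for every $X$. Let $X$ solve \eqref{eq:SDE} with
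$(b,a)=(b^\theta,a^\theta)$ and $\eta=x$. Then the integrand equals
$g^\theta(s,X_s)$, so \eqref{eq:mean} gives $g^\theta(t,x)\le0$. As
$\theta\in\Theta$ was arbitrary, $g(t,x)\le0$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

One coupling estimate yields both the continuity of the value function and the
dynamic programming principle, and with them the Kolmogorov equation of
\citet{FNS}. On the real line the proof needs no properness assumption, so it
also covers CIR-type models which violate the Feller condition. It gives dynamic
programming for Lipschitz payoffs and deterministic times, which is all the
theorem requires. It says nothing about the uniqueness of solutions, which is a
separate question. The method depends on the fact that two continuous real paths
cannot exchange their order without meeting, and so it does not extend as it
stands to jumps or to higher dimensions.

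\end{document}
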